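# Recurrence networks and entropy – Two-sided bounds for arbitrary invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper establishes a quantitative equivalence between the topology of recurrence networks and the entropy of the underlying probability measure. Two statistics of the unlabelled network are considered: the mean square deviation of the local clustering coefficient from its random geometric graph value, and the heterogeneity of degrees along edges. Their sum, integrated over logarithmic thresholds, is shown to be bounded above and below in terms of the entropy deficit of the measure, with constants that do not depend on the measure. No density, doubling, self-similarity or mixing property is assumed. The result holds in every dimension for the Euclidean norm, and for every norm if triangles are replaced by larger cliques.

For scalar data, the global clustering coefficient alone suffices. It is at least 3/4 at every threshold, and its scale-averaged excess is comparable to one minus the information dimension. For an ergodic measure of a smooth interval map with entropy $h>0$ and Lyapunov exponent $\lambda$, this excess is comparable to $1-h/\lambda$. The conjectured universal limit 3/4 therefore holds exactly when the measure is absolutely continuous.

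## 1. Introduction

Recurrences in phase space underlie many methods of nonlinear time series analysis. Given states $x_1,\dots,x_N\in\mathbb R^m$, a norm and a threshold $\epsilon$, the *recurrence network* of Donner, Zou, Donges, Marwan and Kurths [1] has the adjacency matrix

$$A_{i,j}(\epsilon)=\mathbf 1(\|x_i-x_j\|<\epsilon)-\delta_{i,j}.$$

The central finding of [1] is that the topology of this network reflects the invariant density of the system. The approach has since been widely applied [2].

For dissipative chaotic systems, however, the invariant measure is usually singular. Clustering and degree statistics are then still read as indicators of fractality, with support from solvable examples and numerical experiments. To our knowledge, no general theorem shows that they must respond to a loss of dimension, or says how strongly. Three points raised in [1] illustrate the gap:

1. Random geometric graphs were assumed to have the lowest possible clustering.
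2. The value 3/4 was proposed as a universal limit for one-dimensional chaotic maps.
3. A relation between clustering and Lyapunov exponents was left for future work.

In this work, we prove matching upper and lower bounds that relate network statistics to Shannon entropy for *every* compactly supported probability measure. They apply equally to singular invariant measures and to the empirical measure of a finite time series. They also give answers to the three points above at the level of the global clustering coefficient.

Section 2 reviews earlier results. Section 3 states the main theorems and derives an exact identity for scalar data. Section 4 applies them to classes of dynamical systems, and Section 5 concludes. The multiscale proofs are given in Appendices A–C.

## 2. Network topology and dimension – A comparative review

### 2.1. Measures with a density

Dall and Christensen [3] computed the clustering coefficient of uniform random geometric graphs. Donges et al. [4] developed continuous versions of the usual network measures for sets carrying a continuous density. Atamanchuk, Devroye and Lugosi [5] showed that the integer dimension can be estimated consistently from a geometric graph when the sampling distribution has a density. These results do not cover singular measures of non-integer dimension.

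### 2.2. Fractal measures

The closest earlier work is that of Donner et al. [6], who introduced clustering and transitivity dimensions. They evaluated them for smooth densities and particular self-similar sets, and compared them with classical dimensions for model systems. Degree heterogeneity has been studied numerically as a descriptor of attractors [7, 8]. We use the heterogeneity index of Estrada [9].

### 2.3. Square functions in geometric measure theory

Square functions of ball masses characterise rectifiability under density assumptions [10, 11], and transport-based square functions characterise absolute continuity on the line [12]. These quantities use the radii of balls or the positions of points. The statistics below use neither, and they never compare two thresholds.

We borrow four techniques:

- compactness arguments for square functions, as in [10, 13];
- the study of uniformly distributed measures through radial test functions [14, 15];
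- tangent measures [16];
- the decomposition of entropy into local increments, as in [17].

## 3. Quantitative assessment of recurrence networks

### 3.1. Definitions

Let $\mu$ be a Borel probability measure on $[0,1)^m$. Any compactly supported measure has this form after rescaling. We write $B_\epsilon(x)$ for the open ball and $|\cdot|$ for the Lebesgue measure of a set.

**3.1.1. Degree and clustering.** For $x\in\operatorname{supp}\mu$ and an integer $q\ge2$, put

$$\rho(x;\epsilon)=\mu(B_\epsilon(x)),\qquad \tau_q(x;\epsilon)=\mu^{\otimes q}\{(y_1,\dots,y_q):\operatorname{diam}\{x,y_1,\dots,y_q\}<\epsilon\}.$$

The ratio $\mathcal C_q(x;\epsilon)=\tau_q/\rho^q$ is the probability that $q$ random neighbours of $x$ are pairwise adjacent. For $q=2$ it is the continuous local clustering coefficient of [4, 6]. Its mean is the global clustering coefficient $\mathcal C(\epsilon)=\int\mathcal C_2(x;\epsilon)\,d\mu(x)$.

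Let $c_q$ be the value of $\mathcal C_q$ for Lebesgue measure on $\mathbb R^m$. It depends only on $q$ and the norm. For example, $c_2=(3/4)^m$ for the maximum norm. The *clustering deviation* is

$$\mathcal V_q(\epsilon)=\int(\mathcal C_q(x;\epsilon)-c_q)^2\,d\mu(x).$$

**3.1.2. Degree heterogeneity.** The continuous form of Estrada's index, taken per vertex, is

$$\mathcal G(\epsilon)=\frac12\iint_{\|x-y\|<\epsilon}\left(\rho(x;\epsilon)^{-1/2}-\rho(y;\epsilon)^{-1/2}\right)^2d\mu(x)\,d\mu(y).$$

By symmetry, $\mathcal G=\int g\,d\mu$ with

$$g(x)=\frac1{\rho(x)}\int_{B_\epsilon(x)}\Big(1-\sqrt{\rho(x)/\rho(y)}\Big)_+^2\,d\mu(y)\le1 .$$

Here and below, the argument $\epsilon$ is dropped when it is fixed.

**3.1.3. Entropy deficit.** Let $S(\delta)=-\sum_P\mu(P)\ln\mu(P)$, where $P$ runs over the half-open cells of the grid $\delta\mathbb Z^m$. The *entropy deficit* is

$$E(\delta)=m\ln\lceil1/\delta\rceil-S(\delta)\ge0 .$$

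The information dimension is $D_1=\lim_{\delta\to0}S(\delta)/\ln(1/\delta)$ when this limit exists.

### 3.2. Arbitrary dimension

We call $q$ *admissible* in either of two cases:

- the norm is Euclidean and $q=2$;
- the norm is arbitrary and $q\ge q_0$, where $q_0$ is an integer constructed in Appendix B that depends only on $m$ and the norm.

**Theorem 1.** *Fix $m$, a norm and $q\ge2$. There is a constant $K$ such that, for every $\mu$ and every $\delta\in(0,1]$,*

$$\int_\delta^1\big(\mathcal V_q+\mathcal G+|\mathcal C-c_2|\big)\frac{d\epsilon}{\epsilon}\le K\,E(\delta)+K. \tag{1}$$

*If $q$ is admissible, then also*

$$\int_\delta^1\big(\mathcal V_q+\mathcal G\big)\frac{d\epsilon}{\epsilon}\ge\frac{E(\delta)}K-K. \tag{2}$$

Inequality (1) is proved in Appendix A, and (2) in Appendices B and C. The two statistics play different roles in (2). Near a uniform distribution, degree heterogeneity detects every perturbation to second order. Far from it, degrees can be constant, as they are on a lower-dimensional plane, and then the clustering deviation detects the defect.

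Write $\langle F\rangle_\delta=(\ln1/\delta)^{-1}\int_\delta^1F(\epsilon)\,d\epsilon/\epsilon$ for the scale average.

**Corollary 2.** *Let $q$ be admissible.*

*(a) If $D_1$ exists, every limit point of $\langle\mathcal V_q+\mathcal G\rangle_\delta$ as $\delta\to0$ lies between $(m-D_1)/K$ and $K(m-D_1)$.*

*(b) The integral $\int_0^1(\mathcal V_q+\mathcal G)\,d\epsilon/\epsilon$ is finite if and only if $\mu$ has a density $p$ with $\int p\ln p<\infty$.*

*Proof.* For (a), divide (1) and (2) by $\ln(1/\delta)$. For (b), note that $E(2^{-n})$ is the relative entropy of $\mu$ with respect to Lebesgue measure on the $n$th dyadic partition. It increases to $\int p\ln p$ if $\mu$ has a density $p$, and to infinity otherwise. ∎

### 3.3. Scalar data

For $m=1$, the classical global clustering coefficient carries the same information.

**Theorem 3.** *For every probability measure on $\mathbb R$ and every $\epsilon>0$,*

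$$\mathcal C(\epsilon)-\tfrac34\ge\tfrac16\big(\mathcal V_2(\epsilon)+\mathcal G(\epsilon)\big)\ge0. \tag{3}$$

*Consequently, there is an absolute constant $K$ such that, for every $\mu$ on $[0,1)$ and every $\delta\in(0,1]$,*

$$\frac{E(\delta)}K-K\le\int_\delta^1\Big(\mathcal C(\epsilon)-\frac34\Big)\frac{d\epsilon}\epsilon\le K\,E(\delta)+K. \tag{4}$$

*Proof.* Let $X:(0,1)\to\mathbb R$ be the quantile function of $\mu$, and write $u\sim v$ if $|X(u)-X(v)|<\epsilon$. Working with Lebesgue measure in $u$ allows atoms to be treated like any other mass.

The neighbours of $u$ form an interval with endpoints $u-l(u)$ and $u+r(u)$, so that $\rho=l+r$. Both $l$ and $r$ are positive outside a countable set. Each of the two sides of this interval is a clique. For $u\sim v$, let $s(v,u)$ be the length of the side of $v$ that contains $u$. Since that side is a clique, $s(v,u)\le\rho(u)$. Put $\theta=(r-l)/\rho$.

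The adjacent pairs $v<u<w$ have measure

$$\int_{u-l(u)}^{u}r(v)\,dv-\frac{l(u)^2}2=\int_u^{u+r(u)}l(w)\,dw-\frac{r(u)^2}2 .$$

The quantity $\tau_2(u)$ is the sum of these two expressions and the contribution $l^2+r^2$ of pairs on the same side. Hence $\tau_2(u)=\frac12(l^2+r^2)+\int_{v\sim u}s(v,u)\,dv$, or equivalently

$$\mathcal C_2(u)=\frac{1+\theta(u)^2}4+\int_{v\sim u}\frac{s(v,u)}{\rho(u)^2}\,dv. \tag{5}$$

Integrating first in $v$ gives $\iint_{u\sim v}1/\rho(u)=1$. Integrating first in $u$ gives $\iint_{u\sim v}1/s(v,u)=2$. Therefore

$$Y:=\iint_{u\sim v}\frac1s\Big(\frac s{\rho(u)}-\frac12\Big)^2=\iint_{u\sim v}\frac s{\rho(u)^2}-\frac12 .$$

Integration of (5) now yields the exact identity

$$\mathcal C(\epsilon)=\frac34+\frac14\int_0^1\theta^2\,du+Y. \tag{6}$$

To bound $\mathcal V_2$, rewrite (5) as

$$\mathcal C_2(u)-\frac34=\frac{\theta(u)^2}4+\frac1{\rho(u)}\int_{v\sim u}\Big(\frac s{\rho(u)}-\frac12\Big)dv .$$

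The Cauchy–Schwarz inequality, together with $|\theta|\le1$ and $s\le\rho(u)$, gives $\mathcal V_2\le\frac18\int\theta^2+2Y$.

To bound $\mathcal G$, use $|\sqrt a-1|\le|a-1|$ to obtain

$$\big(\rho(u)^{-1/2}-(2s)^{-1/2}\big)^2\le\frac2s\Big(\frac s{\rho(u)}-\frac12\Big)^2,\qquad \big(\rho(v)^{-1/2}-(2s)^{-1/2}\big)^2\le\frac{\theta(v)^2}{2s}.$$

It follows that $\mathcal G\le2Y+\int\theta^2$. Comparison with (6) proves (3). Finally, (4) follows from (3) and Theorem 1 with $m=1$ and $q=2$. ∎

The constant 3/4 is optimal, since the uniform distribution approaches it as $\epsilon\to0$.

### 3.4. Finite time series

Both theorems apply to the empirical measure of any time series. Let $k_v$ be the degree of vertex $v$, and let $\hat{\mathcal C}_v$ be its usual clustering coefficient, set to zero if $k_v\le1$. For the empirical measure,

$$\mathcal G=\frac1N\sum_{\text{edges }\{i,j\}}\big((k_i+1)^{-1/2}-(k_j+1)^{-1/2}\big)^2,$$

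$$\mathcal C_2(x_v)-\hat{\mathcal C}_v=\frac{(3k_v+1)(1-\hat{\mathcal C}_v)}{(k_v+1)^2}\in\Big[0,\frac3{k_v+1}\Big].$$

If the vertices are partitioned into $n$ cliques, then $\sum_v(k_v+1)^{-1}\le n$. A grid provides such a partition with $n=O(\epsilon^{-m})$. Replacing $\mathcal C_2(x_v)$ by $\hat{\mathcal C}_v$ therefore changes the integrals above by $O(1/(N\delta^m))$. This proves the following.

**Corollary 4.** *For $q=2$ and $\delta\ge N^{-1/m}$, the bounds (1), (2) and (4) remain valid, with a larger $K$, for the usual coefficients $\hat{\mathcal C}_v$ and the empirical entropy of any time series in $[0,1)^m$. For $m=1$, at every threshold,*

$$\frac1N\sum_v\hat{\mathcal C}_v\ge\frac34-\frac{3\lceil1/\epsilon\rceil}N .$$

No stationarity is required. Along almost every orbit of an ergodic system, the empirical $E(\delta)$ converges to that of the invariant measure by Birkhoff's theorem.

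## 4. Examples

### 4.1. One-dimensional maps

Let $f$ be a piecewise monotone $C^2$ map of a compact interval, such as a logistic map. Let $\mu$ be an ergodic invariant measure with entropy $h>0$. Its Lyapunov exponent $\lambda=\int\ln|f'|\,d\mu$ is at least $h$ by Ruelle's inequality. We use two known facts:

- The pointwise dimension equals $h/\lambda$ almost everywhere [18], so that $D_1=h/\lambda$ [19].
- The measure $\mu$ is absolutely continuous if and only if $h=\lambda$ [20, 21].

**Corollary 5.** *With the absolute constant $K$ of Theorem 3, every limit point of $\langle\mathcal C-\frac34\rangle_\delta$ as $\delta\to0$ lies between $K^{-1}(1-h/\lambda)$ and $K(1-h/\lambda)$. Moreover, the following are equivalent:*

*(i) $\mathcal C(\epsilon)\to3/4$ as $\epsilon\to0$;*

*(ii) $h=\lambda$;*

*(iii) $\mu$ is absolutely continuous.*

*Proof.* The first claim follows from (4), and it shows that (i) implies (ii). The equivalence of (ii) and (iii) was quoted above. Under (iii), $\mathcal C_2(x;\epsilon)\to3/4$ at every Lebesgue point where the density is positive, so bounded convergence gives (i). ∎

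The limit proposed in [1] is thus universal among absolutely continuous measures, and it fails for every singular ergodic measure of positive entropy.

### 4.2. Two-dimensional maps

Let $\mu$ be an ergodic measure of a $C^2$ diffeomorphism of a compact surface, supported in a coordinate chart, with exponents $\lambda_1>0>\lambda_2$. Young's formula [19] states that $D_1=h(1/\lambda_1+1/|\lambda_2|)$. For a Sinai–Ruelle–Bowen measure, $h=\lambda_1$.

In that case, Corollary 2 with the Euclidean norm shows that all limit points of $\langle\mathcal V_2+\mathcal G\rangle_\delta$ are within an absolute factor of

$$2-D_1=\frac{|\lambda_1+\lambda_2|}{|\lambda_2|}.$$

The network statistics therefore measure the relative strength of dissipation. By (1), $\limsup_{\delta\to0}\langle|\mathcal C-c_2|\rangle_\delta$ is at most a constant times the same quantity, for any norm.

### 4.3. Products and lattices

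For a product measure and the maximum norm, $\mathcal C$ is the product of the coefficients of the factors, and $E$ is additive. Hence $\mathcal C\ge(3/4)^m$, and (4) holds with $(3/4)^m$ in place of $3/4$ and a constant depending on $m$.

For general measures, this floor fails already in the plane. Take a large patch of the square lattice, with a threshold that joins only nearest neighbours. Each interior vertex has $\mathcal C_2=13/25$. This is below the Euclidean value $c_2=1-3\sqrt3/(4\pi)$. After a rotation by $45^\circ$, the same graph arises for the maximum norm, where $c_2=9/16>13/25$. So (3) does not extend to $m=2$.

The term $\mathcal V_q$ cannot be omitted from (2). The uniform measure on a segment in the plane has $\mathcal G(\epsilon)=O(\epsilon)$, but $m-D_1=1$.

## 5. Conclusions

We have shown that clustering and degree heterogeneity, accumulated over thresholds, are equivalent to the entropy deficit up to constants that do not depend on the measure. This extends the connection between network topology and phase space statistics from densities and model systems to all compactly supported measures, including finite data sets. In one dimension, it gives a sharp lower bound for the clustering coefficient and a network criterion for the identity $h=\lambda$.

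The result is a two-sided comparison and not an exact formula for $D_1$. The constant in (2) is obtained by compactness and is not explicit. We also do not prove that $q=2$ suffices in (2) for the maximum norm when $m\ge2$, or that $\mathcal G$ can be omitted. These questions remain for future work.

## Appendix A. Entropy increments and the upper bound

The notation $\lesssim$ and $O(\cdot)$ hides constants depending only on $m$, $q$ and the norm. Multiplying the norm by a constant changes the integrals in Theorem 1 by $O(1)$. We may therefore assume $\|\cdot\|\ge\|\cdot\|_\infty$.

### A.1. Entropy increments

Let $P(z,t)$ be the half-open cube with centre $z$ and side $t$. Its *children* are its $3^m$ subcubes of side $t/3$. Define

$$I(P)=\sum_{P'\text{ child of }P}\mu(P')\ln\frac{3^m\mu(P')}{\mu(P)},\qquad J(t)=t^{-m}\int_{\mathbb R^m}I(P(z,t))\,dz .$$

Then $0\le J\le m\ln3$.

Let $\bar S(t)$ be the entropy of the grid of mesh $t$, averaged over all translations. Directly from the definition, $J(t)=m\ln3+\bar S(t)-\bar S(t/3)$. Two grids with mesh ratio at most 3 have entropies differing by $O(1)$, because each cell of one meets boundedly many cells of the other. Integrating and telescoping, we obtain, for every $a>0$,

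$$\int_\delta^1J(at)\,\frac{dt}t=E(\delta)\ln3+O(1+|\ln a|). \tag{A.1}$$

### A.2. Distance from the uniform distribution

Put $Q=P(0,1)$ and $\Omega=P(0,3)$. Let $\omega$ be normalised Lebesgue measure on $\Omega$. For a probability measure $\mu$ on $\Omega$, set

$$\nu=\mu-\omega,\qquad \alpha=\sup\Big\{\int f\,d\nu:\|f\|_{C^{1/4}}\le1\Big\}\le2 .$$

The Hölder norm here includes the supremum norm. Let $I_k$ be the sum of $I(P)$ over the $3^{km}$ triadic subcubes of $\Omega$ of generation $k\ge0$.

**Lemma A1.** *We have $\alpha^2\lesssim\sum_{k\ge0}3^{-k/4}I_k$.*

*Proof.* Let $\mu_k$ spread the $\mu$-mass of each cube of generation $k$ uniformly over that cube. Then $\mu_0=\omega$ and $\mu_k\to\mu$ weakly.

The difference $\mu_{k+1}-\mu_k$ has zero mass on each cube of generation $k$. By Pinsker's inequality, its total variation is at most $\sqrt{2I_k}$. Hence $\alpha\lesssim\sum_k3^{-k/4}\sqrt{I_k}$, and the Cauchy–Schwarz inequality completes the proof. ∎

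**Lemma A2.** *(i) If $\psi$ is 1-Lipschitz, then $\int_0^1\nu(\{\psi<\epsilon\})^2\,d\epsilon\lesssim\alpha^2$.*

*(ii) Suppose a kernel $H(y,z)$ has supremum norm and Lipschitz constant $\lesssim1$. Then $y\mapsto\int H(y,z)\,d\nu(z)$ has $C^{3/4}$ norm $\lesssim\alpha$, and $|\iint H\,d\nu\,d\nu|\lesssim\alpha^2$.*

*Proof.* (i) If $\|w\|_{L^2(0,1)}\le1$, the function $y\mapsto\int_0^1w(\epsilon)\mathbf 1(\psi(y)<\epsilon)\,d\epsilon$ has $C^{1/2}$ norm $\lesssim1$. Its integral against $\nu$ is thus $\lesssim\alpha$. The claim follows by duality.

(ii) If $\|y-y'\|=s$, the function $H(y,\cdot)-H(y',\cdot)$ has supremum norm $\lesssim s$ and Lipschitz constant $\lesssim1$. Its $C^{1/4}$ norm is therefore $\lesssim s^{3/4}$. This proves the first assertion. A second integration against $\nu$ proves the other. ∎

### A.3. Proof of inequality (1)

Let $\epsilon\in[\frac14,\frac12]$ and $x\in P(0,2)$. Then $B_\epsilon(x)\subset\Omega$, and $v=\omega(B_\epsilon(x))\gtrsim1$ does not depend on $x$. Put

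$$a(x)=\tau_q(x)/v^q-c_q,\qquad b(x)=\rho(x)/v-1 .$$

We have $\mu^{\otimes q}-\omega^{\otimes q}=\sum_{i=0}^{q-1}\mu^{\otimes i}\otimes\nu\otimes\omega^{\otimes(q-1-i)}$, and the diameter is 1-Lipschitz in each point. Lemma A2(i) and Minkowski's inequality give

$$\int_{1/4}^{1/2}\big(a(x)^2+b(x)^2\big)\,d\epsilon\lesssim\alpha^2\quad\text{uniformly in }x. \tag{A.2}$$

*Clustering deviation.* The identity

$$\mathcal C_q-c_q=a-\mathcal C_q\big((1+b)^q-1\big) \tag{A.3}$$

and the bound $|b|\lesssim1$ imply $|\mathcal C_q-c_q|\lesssim|a|+|b|$.

*Degree heterogeneity.* Let $x\in Q$. If $b(x)<-\frac12$, then $g(x)\le1\le4b(x)^2$. Otherwise, $\rho(x)\gtrsim1$ and $(1-\sqrt{\rho(x)/\rho(y)})_+\le2|b(y)-b(x)|$. In both cases,

$$g(x)\lesssim b(x)^2+\int_{P(0,2)}b^2\,d\mu .$$

*Global clustering.* For $q=2$, (A.3) gives $\mathcal C_2-c_2=a-2c_2b+O(a^2+b^2)$. Substituting $\mu=\omega+\nu$, we find

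$$a(x)-2c_2b(x)=\kappa_\epsilon*\nu(x)+v^{-2}(\nu\otimes\nu)\{(y,z):\operatorname{diam}\{x,y,z\}<\epsilon\},$$

where

$$\kappa_\epsilon(u)=\frac2v\,\mathbf 1(\|u\|<\epsilon)\Big(\frac{|B_\epsilon(0)\cap B_\epsilon(u)|}{|B_\epsilon(0)|}-c_2\Big).$$

By the definition of $c_2$, $\int\kappa_\epsilon(u)\,du=0$. In particular, $\kappa_\epsilon*\nu=\kappa_\epsilon*\mu$ on $Q$.

Fix a nonzero Lipschitz function $0\le\chi\le1$ supported in $Q$. Then

$$\int\chi\,(\kappa_\epsilon*\nu)\,d\mu=\int\chi\,(\kappa_\epsilon*\mu)\,d\omega+\iint\chi(x)\kappa_\epsilon(x-y)\,d\nu(x)\,d\nu(y).$$

Two terms bilinear in $\nu$ have appeared. Integrating either kernel over $\epsilon\in[\frac14,\frac12]$ against any $w(\epsilon)$ with $|w|\le1$ produces a bounded Lipschitz kernel. By Lemma A2(ii) and duality, both terms have $L^1(d\epsilon)$ norm $\lesssim\alpha^2$.

Combining these estimates with (A.2) and Lemma A1 gives

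$$\int_{1/4}^{1/2}\bigg[\int_Q\big((\mathcal C_q-c_q)^2+g\big)d\mu+\Big|\int\chi(\mathcal C_2-c_2)\,d\mu-\int\chi\,(\kappa_\epsilon*\mu)\,d\omega\Big|\bigg]d\epsilon\lesssim\sum_k3^{-k/4}I_k. \tag{A.4}$$

*Averaging.* Both sides of (A.4) depend only on $\mu|_\Omega$ and are homogeneous of degree one in $\mu$. Thus (A.4) holds for every finite measure.

Apply it to the image of the original measure under $x\mapsto(x-z)/t$, and integrate with respect to $t^{-m}dz$. The term containing $\kappa_\epsilon$ integrates to zero, and $I_k$ integrates to $3^mJ(3^{1-k}t)$. We obtain

$$\frac1t\int_{t/4}^{t/2}\big(\mathcal V_q+\mathcal G+|\mathcal C-c_2|\big)\,d\epsilon\lesssim\sum_k3^{-k/4}J(3^{1-k}t).$$

Integration over $t\in[\delta,1]$ with respect to $dt/t$, together with (A.1), proves (1). The thresholds $\epsilon\in[\frac14,1]$ contribute only $O(1)$. ∎

## Appendix B. Measures with locally regular networks

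### B.1. General treatment

The definitions of $\rho$ and $\tau_q$ make sense for any Radon measure $\sigma$. Let $U$ be a connected open set, and put $\Sigma=U\cap\operatorname{supp}\sigma$. We call $\sigma$ *$c$-regular on $(U,r_0)$* if the following conditions hold:

- **(R1)** $\rho(x;\epsilon)=\rho(y;\epsilon)$ for $x,y\in\Sigma$ and $\|x-y\|<\epsilon<r_0$.
- **(R2)** $\tau_q(x;\epsilon)=c\,\rho(x;\epsilon)^q$ for $x\in\Sigma$ and $0<\epsilon<r_0$.

By left continuity in $\epsilon$, it suffices to check each identity for almost every $\epsilon$.

Suppose that $\sigma_n\to\sigma$ vaguely and $x_n\to x$. Then

$$\rho_n(x_n;\epsilon)\to\rho(x;\epsilon),\qquad\tau_{q,n}(x_n;\epsilon)\to\tau_q(x;\epsilon) \tag{B.1}$$

for all but countably many $\epsilon$. Indeed, the boundaries of the relevant sets are disjoint for distinct $\epsilon$, so only countably many carry mass. Every point of $\operatorname{supp}\sigma$ is a limit of points of $\operatorname{supp}\sigma_n$. Hence (R1) and (R2) pass to vague limits.

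A *test kernel* is a function

$$\varphi(z)=\int w(\epsilon)\mathbf 1(\|z\|<\epsilon)\,d\epsilon,\qquad w\in C_c^\infty((0,r_0)).$$

Under (R1), the function $\varphi*\sigma(x)=\int w(\epsilon)\rho(x;\epsilon)\,d\epsilon$ is locally constant on $\Sigma$.

**Proposition B1.** *If $q$ is admissible and $\sigma$ is $c_q$-regular on $(U,r_0)$ in $\mathbb R^m$, then $\sigma|_U$ is a constant multiple of Lebesgue measure.*

We may assume $\Sigma\ne\emptyset$. The two admissible cases are treated separately.

### B.2. Arbitrary norm and large cliques

We first show that

$$\limsup_{q\to\infty}c_q^{1/q}\le2^{-m}. \tag{B.2}$$

A compact set $A$ of diameter $d$ satisfies $2^m|A|\le|A-A|\le d^m|B_1(0)|$, by the Brunn–Minkowski inequality. Cover $B_1(0)$ by finitely many grid cubes of diameter $\zeta$. A tuple counted by $c_q$ lies in a union of these cubes of diameter at most $1+2\zeta$. The number of such unions does not depend on $q$. Hence $c_q\le N_\zeta\,[2^{-m}(1+2\zeta)^m]^q$, which proves (B.2).

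Choose $n\ge2$ such that

$$\beta=(1+2^{-n})^m-(\tfrac12-2^{-n})^m<1 .$$

By (B.2), there is a $q_0$ such that $(2^mc_q^{1/q})^n\beta<1$ for all $q\ge q_0$. This defines $q_0$.

Any ball of radius $\epsilon/2$ is a clique. If such a ball contains a point $x\in\Sigma$, then (R2) bounds its mass by $c_q^{1/q}\rho(x;\epsilon)$. Iterating this bound, for $r<r_0$ and $s=2^{-n}r$ we have

$$\sigma(B_s(z))\le c_q^{n/q}\rho(x;r)\qquad\text{whenever }x\in\Sigma\cap B_s(z). \tag{B.3}$$

Suppose that $\Sigma\ne U$. Take $y\notin\Sigma$ close to a boundary point of $\Sigma$ in $U$, and let $x_0$ be a point of the support nearest to $y$. With $r=2\|y-x_0\|$, we can arrange that $r<r_0$ and $B_r(x_0)\subset U$. The ball $B_{r/2}(y)\subset B_r(x_0)$ misses the support.

By (R1), $\rho(x;r)=\rho(x_0;r)$ for all $x\in\Sigma\cap B_r(x_0)$. Fubini's theorem and (B.3) give

$$|B_s(0)|\,\rho(x_0;r)=\int\sigma\big(B_s(z)\cap B_r(x_0)\big)\,dz\le c_q^{n/q}\rho(x_0;r)\,\big|B_{r+s}(x_0)\setminus B_{r/2-s}(y)\big| .$$

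This says that $1\le(2^mc_q^{1/q})^n\beta$, a contradiction.

Hence $\Sigma=U$, and $\varphi*\sigma$ is constant on $U$ for every test kernel $\varphi$. Test kernels include an approximate identity, so $\sigma|_U$ is a multiple of Lebesgue measure. ∎

### B.3. Euclidean norm and triangles

Let $\gamma_k$ be the value of $c_2$ in Euclidean $\mathbb R^k$, with $\gamma_0=1$. We first check that these numbers are distinct.

For $k\ge1$, let $p_k$ be the probability that a uniform point of the unit ball has first coordinate of modulus greater than $1/2$. Then $|B_{\|y\|}(0)\cap B_{\|y\|}(y)|=p_k|B_1(0)|\,\|y\|^k$. Classifying triangles by their longest side gives

$$\gamma_k=\frac{3p_k}{|B_1(0)|}\int_{B_1(0)}\|y\|^k\,dy=\frac32p_k .$$

The first coordinate has density proportional to $(1-s^2)^{(k-1)/2}$. Passing from $k$ to $k+1$ multiplies it by a strictly decreasing function of $|s|$, so $p_{k+1}<p_k$. Hence $1=\gamma_0>\gamma_1>\gamma_2>\cdots$.

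It now suffices to prove the following statement by induction on $k$.

*If $\sigma$ is $c$-regular on $(U,r_0)$ in $\mathbb R^k$ and $\Sigma\ne\emptyset$, then either $c\in\{\gamma_0,\dots,\gamma_{k-1}\}$, or $c=\gamma_k$ and $\sigma|_U$ is a multiple of Lebesgue measure.*

The case $k=0$ is trivial. Let $k\ge1$.

*Case 1: in some open ball that meets $\Sigma$, the set $\Sigma$ lies in a $C^1$ hypersurface.* By Preiss [16, Theorem 2.5], a Radon measure has a nonzero tangent measure at almost every point. Such a measure is a vague limit of multiples of magnified copies of $\sigma$.

At a typical point of $\Sigma$ in the ball, a tangent measure is supported on the tangent hyperplane. By (B.1), it is $c$-regular on $(\mathbb R^{k-1},\infty)$. The induction hypothesis gives $c\in\{\gamma_0,\dots,\gamma_{k-1}\}$.

*Case 2: there is no such ball.* By the implicit function theorem, every smooth function that is locally constant on $\Sigma$ then has zero gradient on $\Sigma$. Euclidean test kernels are smooth. Apply this observation first to $\varphi*\sigma$, and then to its partial derivatives. It follows that $\Delta\varphi*\sigma=0$ on $\Sigma$.

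With $r=\|z\|$, we have $\Delta\varphi(z)=-r^{1-k}(r^{k-1}w(r))'$. Thus, for $x\in\Sigma$,

$$\int(r^{k-1}w)'\,r^{1-k}\,d_r\rho(x;r)=0\qquad\text{for all }w\in C_c^\infty((0,r_0)).$$

The measure $r^{1-k}d_r\rho(x;r)$ is therefore a constant multiple of $dr$, and

$$\rho(x;r)=\sigma(\{x\})+A_xr^k\qquad(0<r<r_0).$$

If $\Sigma$ contains an atom, letting $\epsilon\to0$ in (R2) gives $c=1=\gamma_0$. Otherwise $A_x>0$, and (R1) shows that $A_x$ equals a constant $A$ on $\Sigma$ near any given $x_0\in\Sigma$.

By the differentiation theorem for Radon measures, $\sigma$ is then absolutely continuous near $x_0$, with density $A/|B_1(0)|$ on $\Sigma$ and zero elsewhere. Since $\rho(x_0;r)=Ar^k$, the set $\Sigma$ has full Lebesgue measure in a ball around $x_0$.

Thus $\Sigma$ is open as well as closed in $U$, and the density is locally constant. By connectedness, $\sigma|_U$ is a multiple of Lebesgue measure, and $c=\gamma_k$. ∎

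## Appendix C. The lower bound

We retain the notation of Appendix A and assume that $q$ is admissible. Let $U$ be the interior of $Q$, and let $r_0=\frac12$. For a measure $\mu$ on $\Omega$, define

$$D(\mu)=\int_0^{1/2}\bigg[\int_U(\mathcal C_q-c_q)^2\,d\mu+\iint_{\substack{x,y\in U\\\|x-y\|<\epsilon}}\big(\rho(x)^{-1/2}-\rho(y)^{-1/2}\big)^2d\mu\,d\mu\bigg]d\epsilon,$$

$$j(\mu)=\int_{P(0,1/3)}I(P(z,\tfrac13))\,dz .$$

For a probability measure, $\rho\le1$. The two integrands in $D$ are then at least

$$(\tau_q-c_q\rho^q)^2\qquad\text{and}\qquad\tfrac14(\rho(x)-\rho(y))^2, \tag{C.1}$$

respectively.

### C.1. A local inequality

**Lemma C1.** *For every $\eta>0$ there is a $K_\eta$ such that every probability measure $\mu$ on $\Omega$ satisfies*

$$j(\mu)\le K_\eta D(\mu)+\eta\alpha^2 .$$

*Proof.* Suppose instead that there are measures $\mu_n$ with

$$j_n>nD_n+\eta\alpha_n^2. \tag{C.2}$$

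Since $j_n$ is bounded, $D_n\to0$. Also $\alpha_n>0$, because $j(\omega)=0$. Passing to a subsequence, $\mu_n$ converges weakly to some $\mu$ on $\overline\Omega$, and either $\inf\alpha_n>0$ or $\alpha_n\to0$.

*Case 1: $\inf\alpha_n>0$.* Let $x,y\in U\cap\operatorname{supp}\mu$. Every neighbourhood of either point has $\mu_n$-mass bounded below for large $n$. Since $D_n\to0$, (C.1) allows us to choose $x_n\to x$ with

$$\int_0^{1/2}\big(\tau_{q,n}(x_n;\epsilon)-c_q\rho_n(x_n;\epsilon)^q\big)^2d\epsilon\to0 .$$

Likewise, we can choose $(x_n',y_n')\to(x,y)$ with

$$\int_0^{1/2}\mathbf 1(\|x_n'-y_n'\|<\epsilon)\big(\rho_n(x_n';\epsilon)-\rho_n(y_n';\epsilon)\big)^2d\epsilon\to0 .$$

By (B.1) and Fatou's lemma, $\mu$ is $c_q$-regular on $(U,\frac12)$. Proposition B1 shows that $\mu|_U$ is a multiple of Lebesgue measure, possibly zero.

The cubes appearing in $j$ lie in a compact subset of $U$, and $I(P)$ is a continuous function of the masses of the children of $P$. Bounded convergence gives $j_n\to0$, contradicting (C.2).

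*Case 2: $\alpha_n\to0$.* Now $\mu=\omega$. For each child $P'$ of $P(0,\frac13)$, put

$$\xi=\mathbf 1_{P'}-3^{-m}\mathbf 1_{P(0,1/3)},\qquad u_n(z)=\alpha_n^{-1}\int\xi(y-z)\,d\nu_n(y).$$

For large $n$, the masses $\mu_n(P(z,\frac13))$ are bounded below uniformly in $z\in P(0,\frac13)$. Relative entropy is at most the $\chi^2$ divergence, so

$$j_n/\alpha_n^2\lesssim\sum_{P'}\|u_n\|^2_{L^2(P(0,1/3))}. \tag{C.3}$$

We have $\|\xi(\cdot+u)-\xi\|_2\lesssim\|u\|^{1/2}$. For $\|F\|_2\le1$, the convolution $F*\xi$ therefore has $C^{1/2}$ norm $\lesssim1$. By duality, $\|u_n\|_2\lesssim1$. Hence $j_n\lesssim\alpha_n^2$, and (C.2) implies

$$D_n/\alpha_n^2\to0. \tag{C.4}$$

Fix $s\in(0,\frac16)$. Choose a test kernel $\varphi$ with $\int\varphi=1$, whose weight $w\ge0$ is supported in $(s',s)$ for some $s'>0$. Set $f_n=\alpha_n^{-1}\varphi*\nu_n$. By Lemma A2(ii), the functions $f_n$ are uniformly bounded and equicontinuous, with bounds depending on $\varphi$.

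For $x,y\in U$,

$$f_n(x)-f_n(y)=\alpha_n^{-1}\int w(\epsilon)\big(\rho_n(x;\epsilon)-\rho_n(y;\epsilon)\big)\,d\epsilon .$$

The Cauchy–Schwarz inequality, (C.1) and (C.4) yield

$$\iint_{x,y\in U,\ \|x-y\|<s'}(f_n(x)-f_n(y))^2\,d\mu_n\,d\mu_n\to0 .$$

Since $\mu_n\to\omega$, every uniform subsequential limit of $f_n$ is locally constant on $U$, and hence constant. The oscillation of $f_n$ on $U$ therefore tends to zero.

Now split $\xi=\xi*\varphi+(\xi-\xi*\varphi)$ in the definition of $u_n$. The first part contributes $\int\xi(x-z)f_n(x)\,dx$. Since $\int\xi=0$, this tends to zero uniformly for $z\in P(0,\frac13)$.

For the second part, $\|\xi-\xi*\varphi\|_2\lesssim s^{1/2}$. If $\|F\|_2\le1$, then $F*(\xi-\xi*\varphi)$ has supremum norm $\lesssim s^{1/2}$ and $C^{1/2}$ norm $\lesssim1$. Its $C^{1/4}$ norm is thus $\lesssim s^{1/4}$. By duality, the second part contributes $O(s^{1/4})$ in $L^2$.

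As $s$ is arbitrary, $u_n\to0$ in $L^2(P(0,\frac13))$. By (C.3), $j_n/\alpha_n^2\to0$, again contradicting (C.2). ∎

### C.2. Proof of inequality (2)

Lemmas A1 and C1 give

$$j\le K_\eta D+O(\eta)\sum_k3^{-k/4}I_k .$$

All terms are homogeneous of degree one in $\mu$ and depend only on $\mu|_\Omega$. We can therefore rescale and average over translations as in Section A.3. This gives

$$3^{-2m}J(t/3)\le\frac{2K_\eta}t\int_0^{t/2}(\mathcal V_q+\mathcal G)\,d\epsilon+O(\eta)\sum_k3^{-k/4}J(3^{1-k}t).$$

Integrate over $t\in[\delta,1]$ with respect to $dt/t$. Since $\mathcal V_q+\mathcal G\le2$,

$$\int_\delta^1\frac{dt}{t^2}\int_0^{t/2}(\mathcal V_q+\mathcal G)\,d\epsilon\le\int_\delta^1(\mathcal V_q+\mathcal G)\frac{d\epsilon}\epsilon+2 .$$

Applying (A.1) to the remaining terms, we obtain

$$3^{-2m}E(\delta)\ln3\le2K_\eta\int_\delta^1(\mathcal V_q+\mathcal G)\frac{d\epsilon}\epsilon+O(\eta)\,E(\delta)+O(1+K_\eta).$$

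The quantity $E(\delta)$ is finite, and the constant in $O(\eta)$ depends on neither $\eta$, $\mu$ nor $\delta$. Fixing $\eta$ small enough lets us absorb that term into the left-hand side. This proves (2) and completes the proof of Theorem 1. ∎
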